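\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarkone}{Remark 1}
\newtheorem*{remarktwo}{Remark 2}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title[Repelling periodic points without islands]{Repelling periodic points \\ without the Ahlfors islands property}
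\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10 (primary), 30D05, 30D45, 30C62, 30C85 (secondary)}

\begin{document}

\begin{abstract}
Let $f$ be meromorphic outside a compact, totally disconnected set $E$ of essential singularities. We prove that repelling periodic points are dense in the Julia set of $f$ whenever $E$ has Hausdorff dimension zero. This is sharp: there are such functions, with $E$ of arbitrarily small dimension, whose Julia set is the whole sphere and which have no periodic points at all. We also prove density for every map that satisfies the conclusion of Picard's theorem, with finitely many exceptional values, at the boundary of its domain.
\end{abstract}

\maketitle

\section{Introduction}

Baker, Dom\'inguez and Herring \cite{BDH} extended the theory of Fatou and Julia to the class $\M$ of functions $f$ that are meromorphic outside a compact, totally disconnected set $E(f)\subset\Ch$ and whose cluster set at each point of $E(f)$ is the whole sphere. We always assume that $E(f)\neq\emptyset$. The class contains all transcendental meromorphic functions and is closed under composition. The Fatou set $F(f)$ and the Julia set $J(f)$ are defined by normality, as usual. (Precise definitions are given in Section~\ref{sec:definitions}.)

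A basic theorem of the classical theory says that $J(f)$ is the closure of the set of repelling periodic points. It is due to Fatou and Julia for rational maps, to Baker \cite{Ba} for entire functions, and to Baker, Kotus and L\"u \cite{BKL} for meromorphic functions. Bolsch \cite{Bo} proved it whenever $E(f)$ is countable. For uncountable singular sets it is known provided that the conclusion of Ahlfors's islands theorem is \emph{assumed} to hold near the singularities. This is the setting of the density theorem in \cite{BDH}, and of Epstein's theorem for ``Ahlfors islands maps'' on arbitrary open sets; see \cite[Section~2]{MR}.

The islands property can fail even when $E(f)$ is extremely small. Indeed, Matsumoto \cite{Ma} showed that a function whose singular set has logarithmic capacity zero may omit uncountably many values near each singularity. So one has to ask whether the density theorem holds throughout $\M$ and, if it does not, how small $E(f)$ must be in order to guarantee it. To the best of our knowledge both questions have remained open, even for singular sets of capacity zero. We answer them by finding the exact threshold in terms of Hausdorff dimension.

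\begin{thm}[Singular sets of dimension zero]\label{thm:zero}
Let $f\in\M$, and suppose that $E(f)$ has Hausdorff dimension zero. Then $J(f)$ is the closure of the set of repelling periodic points of $f$.
\end{thm}

\begin{thm}[Functions without periodic points]\label{thm:example}
For every $s\in(0,1)$ there is $f\in\M$ such that $E(f)$ has zero $s$-dimensional Hausdorff measure, $J(f)=\Ch$, and $f$ has no periodic points.

Moreover, $f$ can be chosen so that, in every open set that meets $E(f)$, it takes all values outside a set of logarithmic capacity zero.
\end{thm}

\begin{remarkone}
Compact sets of logarithmic capacity zero have Hausdorff dimension zero, so Theorem~\ref{thm:zero} applies to them.
\end{remarkone}

\begin{remarktwo}
The function in Theorem~\ref{thm:example} is a limit of rational maps of the form $2z+\sum\eps_k/(z-p_k)$. We find it by successive approximation, a method brought to transcendental dynamics by Eremenko and Lyubich \cite{EL}. The singular behavior is imposed on a sparse set while simple dynamics is retained elsewhere, a device that Rempe and Rippon \cite{RR} use to construct Ahlfors islands maps.
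\end{remarktwo}

Baker's proof uses inverse branches defined on whole disks, and the hypothesis of Theorem~\ref{thm:zero} does not supply these. We show instead that there are always ``perforated islands'': Jordan domains on whose boundary the map looks conformal, but which may contain singularities. The main task is then to find many backward orbits that stay away from these singularities. For this we measure the set of points having no such orbits by the analytic capacity of its quasiconformal images. We show that this quantity contracts under the dynamics (Lemma~\ref{lem:transfer}), and it is semiadditive by Tolsa's theorem \cite{To}.

One may also weaken the islands property without restricting the size of the singular set. Mayer and Rempe \cite[Section~2]{MR}, referring to a manuscript of Epstein and Oudkerk, mention the conditions modeled on the theorems of Picard and of Casorati and Weierstra{\ss}, and comment that these do not appear strong enough for a dynamical theory. Theorem~\ref{thm:example} confirms this doubt for the second condition. The first, however, turns out to suffice.

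\begin{thm}[Picard maps]\label{thm:picard}
Let $W\subsetneq\Ch$ be open and nonempty, and let $f:W\to\Ch$ be holomorphic and nowhere locally constant. Suppose that $\Ch\setminus f(U\cap W)$ is finite for every open set $U$ that meets $\partial W$. Then $J(f)$ is the closure of the set of repelling periodic points of $f$.
\end{thm}

No uniform bound on the number of omitted values is required. Every Ahlfors islands map $W\to\Ch$ satisfies the hypothesis. By Theorem~\ref{thm:example}, the word ``finite'' cannot be replaced by ``of capacity zero''.

\section{Definitions and preliminaries}\label{sec:definitions}

\subsection*{Basic notation}
We write $D(z,r)$ for an open Euclidean disk, $\D$ for $D(0,1)$, and $\HH^s$ for $s$-dimensional Hausdorff measure. ``Dimension'' means Hausdorff dimension. The chordal distance $\chi$ is normalized so that $\Ch$ has diameter $2$; thus $\chi(w,0)<1$ implies $|w|<1$. A closed set of dimension zero separates no disk, and it misses almost every circle with a given center.

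\subsection*{Julia sets and presingular points}
Let $W\subsetneq\Ch$ be open and nonempty, and let $f:W\to\Ch$ be holomorphic and nowhere locally constant. Assume that $f(U\cap W)$ is dense in $\Ch$ for every open set $U$ meeting $\partial W$. This covers the maps in all three theorems.

A point belongs to $F(f)$ if its orbit leaves $\cl W$, or if all iterates are defined and form a normal family near it. We set $J(f):=\Ch\setminus F(f)$. Repelling periodic points lie in $J(f)$, and so do the \emph{presingular points}, which are the elements of
\[ \PP:=\bigcup_{k\geq0}f^{-k}(\partial W). \]

If $\#\PP\leq2$, then $f\in\M$ and $E(f)$ is finite. In this case Theorems~\ref{thm:zero} and~\ref{thm:picard} are classical, and contained in the theorem of Bolsch quoted above. \emph{In proving them, we shall therefore assume that $\#\PP\geq3$.}

\begin{lem}[Presingular points]\label{lem:presingular}
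Every open set that meets $J(f)$ contains infinitely many presingular points.
\end{lem}

\begin{proof}
Otherwise there are $z\in J(f)$ and a disk $D\ni z$ with $D\cap\PP\subset\{z\}$. If $z\notin\PP$, then by induction each $f^k(D)$ is a connected set that meets $W$ but not $\partial W$. So all iterates are defined on $D$ and omit $\PP$. By Montel's theorem $z\in F(f)$, a contradiction.

If $e=f^k(z)\in\partial W$, then $e$ is isolated in $\PP$, since $f^k$ is open. Hence $e$ is an isolated essential singularity near which $f$ omits $\PP$. This contradicts Picard's theorem.
\end{proof}

Suppose that $f^k(z_0)\in\partial W$, and let $D$ be a small disk around $z_0$ on which $f^k$ is defined. The \emph{singular iterate at $z_0$} is the map
\begin{equation}\label{eqn:singulariterate}
 g:=f^{k+1}:G\to\Ch,\qquad G:=D\cap f^{-k}(W).
\end{equation}
Since $f^k$ is open, $D\cap\partial G=D\cap f^{-k}(\partial W)$. For open $V\subset D$ we have $g(V\cap G)=f(f^k(V)\cap W)$. Thus, if $V$ meets $\partial G$, the set $g(V\cap G)$ is dense, and in the setting of Theorem~\ref{thm:picard} it has finite complement.

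We call $z_0$ \emph{small} if $D$ can be chosen such that $D\cap\partial G$ has dimension zero. In that case $G=D\setminus\partial G$.

\subsection*{The five islands theorem}
We use Ahlfors's theorem in the following form; see \cite{Be}.

\begin{thm}[Five islands theorem]\label{thm:ahlfors}
Let $h:\C\to\Ch$ be meromorphic and nonconstant. Among any five disks with pairwise disjoint closures there is one, $V$, that admits a holomorphic map $\phi:V\to\C$ with $h\circ\phi=\operatorname{id}$.
\end{thm}

The same holds if $h$ is meromorphic only on $\C\setminus\{b\}$, with $\phi$ taking values in this set. To see this, apply the theorem to $h(b+e^z)$.

\subsection*{Analytic capacity and quasiconformal maps}
Let $X\subset\C$ be compact. A holomorphic function $F$ on $\Ch\setminus X$ is \emph{admissible} if $|F|\leq1$ and $F(\infty)=0$. The \emph{analytic capacity} $\gamma(X)$ is the maximum of $|F'(\infty)|$ over such functions, where $F'(\infty)=\lim_{z\to\infty}zF(z)$. It is monotone, $\gamma(\cl\D)=1$, and $\gamma(X)\leq\sum r_k$ if $X$ is covered by disks of radii $r_k$; see \cite{Ga}.

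We need two further elementary facts. First, composing with admissible functions shows that
\begin{equation}\label{eqn:subordination}
 \gamma(X')\leq\gamma(X)
\end{equation}
if there is a holomorphic map $H:\Ch\setminus X\to\Ch\setminus X'$ with $H(z)=z+O(1)$ at $\infty$. Second, every admissible $F$ satisfies
\begin{equation}\label{eqn:decay}
 |F(w)|\leq 2\gamma(X)/\dist(w,X).
\end{equation}
Indeed, $z\mapsto(F(z)-F(w))/(z-w)$ is bounded by $2/\dist(w,X)$, by the maximum principle, and its derivative at $\infty$ is $-F(w)$.

\begin{thm}[Semiadditivity \cite{To}]\label{thm:tolsa}
There is an absolute constant $C_T\geq1$ such that
\[ \gamma(X_1\cup X_2\cup X_3)\leq C_T\bigl(\gamma(X_1)+\gamma(X_2)+\gamma(X_3)\bigr) \]
for all compact sets $X_1,X_2,X_3\subset\C$.
\end{thm}

Let $\mathcal Q_K$ be the set of $K$-quasiconformal homeomorphisms of $\C$ that equal the identity outside $\D$. By Mori's theorem, they are H\"older continuous on $\cl\D$ with exponent $1/K$ and a constant depending only on $K$. For this, the measurable Riemann mapping theorem and Sto\"ilow factorization, we refer to \cite{AIM}.

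\begin{defn}[Quasiconformal capacity]
For a disk $\Delta=D(c,\delta)$ and a compact set $B\subset\cl\Delta$, we define
\[ \gamma_K(B,\Delta):=\sup_{\psi\in\mathcal Q_K}\gamma\bigl(\psi((B-c)/\delta)\bigr). \]
\end{defn}

Quantities of this kind are familiar from the study of removable sets for bounded quasiregular maps \cite{As,TU}. Note that $\gamma_K(\cl\Delta,\Delta)=1$, and that $\gamma_K(\cdot,\Delta)$ satisfies the inequality of Theorem~\ref{thm:tolsa} with the same constant for every $K$. Furthermore, if $B$ is covered by disks of radii $r_k$, then
\begin{equation}\label{eqn:holder}
 \gamma_K(B,\Delta)\leq C(K)\sum(r_k/\delta)^{1/K}.
\end{equation}

\section{Horseshoes}\label{sec:horseshoes}

All our periodic points will come from the following configuration.

\begin{defn}[Horseshoes]
Let $g$ be meromorphic and nowhere locally constant on an open set $O\subset\C$. A nonempty compact set $L\subset O$ is a \emph{horseshoe} if, for some $\kappa>0$, every point of $L$ has two preimages in $L$ that are at least $\kappa$ apart.
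\end{defn}

\begin{lem}[Horseshoes give repelling cycles]\label{lem:horseshoe}
If $g$ has a horseshoe, then $g$ has a repelling periodic orbit in $O$.
\end{lem}

\begin{remark}
This is a form of Katok's principle that positive entropy forces periodic orbits; compare \cite[Chapter~11]{PU}. We give a direct proof, counting inverse branches in the manner of Lyubich \cite{Ly} and of Briend and Duval \cite{BD}.
\end{remark}

\begin{proof}
Replacing $L$ by $L\cap g^{-1}(L)$ and shrinking $O$, we may assume that $O$ has finite area $\alpha$, that $g$ has no poles, and that its set $C$ of critical values is finite. For each point of $L$, fix two preimages as in the definition and call them its \emph{children}. Then each $w\in L$ has $2^k$ distinct \emph{descendants of level $k$}.

For every $\eps>0$ there is $\rho(\eps)>0$ with the following property.
\begin{itemize}
\item[($*$)] Let $z\in L$, and let $V\subset D(g(z),\rho(\eps))\setminus C$ be a simply connected domain containing $g(z)$. Then there is a branch of $g^{-1}$ on $V$ that takes $g(z)$ to $z$ and has values in $O\cap D(z,\eps)$.
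\end{itemize}
This follows from compactness, since each point of $L$ has a neighborhood of diameter less than $\eps$ that $g$ maps properly onto a disk. Set $\rho_0:=\rho(1)$ and $\rho_{i+1}:=\rho(\rho_i)$.

\smallskip
\emph{Choice of constants.}
Set $\eps_k:=2k(k+1)2^{-k/4}$. Choose $k_0\geq1$ such that $\eps_k<\rho_0$ for $k\geq k_0$ and
\begin{equation}\label{eqn:losses}
 \sum_{k\geq k_0}2^{-k}\bigl(\#C+\alpha2^{k/2}\bigr)<\frac12.
\end{equation}
Let $\Pi$ be the finite set of all points $g^k(v)$ that are defined, where $v\in C$ and $0\leq k\leq k_0$. Choose $j\geq1$ with $2^{-j}\#\Pi<1/2$.

The orbits of two distinct level $j$ descendants of the same point are at least $\kappa$ apart at some time before $j$. By uniform continuity, the two descendants are at least $2\eta$ apart, for some fixed $\eta>0$. Consequently, for $k\geq j$, more than half of the level $k$ descendants of any point lie in
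\[ L':=\{w\in L:\dist(w,\Pi)\geq\eta\}. \]
Fix $r>0$ with $2r<\min(\eta,\rho_{k_0})$, and set $r_k:=r(1+1/k)$.

\smallskip
\emph{Counting inverse branches.}
Let $w\in L'$ and $k\geq k_0$. Call a level $k$ descendant $w'$ of $w$ \emph{good} if there is a branch $\phi:D(w,r_k)\to O$ of $g^{-k}$ with $\phi(w)=w'$. Since $D(w,2r)$ misses $\Pi$, repeated use of ($*$) shows that all descendants of level $k_0$ are good.

Call a good descendant \emph{very good} if the image of $\phi$ misses $C$ and has area at most $2^{-k/2}$. Different branches of the same level have disjoint images. So at most $\#C+\alpha2^{k/2}$ good descendants of level $k$ fail to be very good. For a very good descendant, the mean value inequality for $|\phi'|^2$ gives $|\phi'|\leq k(k+1)2^{-k/4}/r$ on $D(w,r_{k+1})$. Hence
\[ \phi(D(w,r_{k+1}))\subset D(w',\eps_k), \]
and both children of $w'$ are good by ($*$). By \eqref{eqn:losses}, more than half of the descendants of each level $k\geq k_0$ are very good.

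\smallskip
\emph{Closing up.}
Fix $k\geq\max(j,k_0)$ with $\eps_k<r/3$. By the two previous steps, every $w\in L'$ has a very good level $k$ descendant in $L'$. We thus obtain a sequence $(w_i)$ in $L'$ and branches of $g^{-k}$ taking $D(w_i,r)$ into $D(w_{i+1},r/3)$. Choose $i<i'$ with $|w_i-w_{i'}|<r/3$. The composition of the branches between these indices maps $D(w_i,r)$ univalently into $D(w_i,2r/3)$. By the Schwarz lemma it has an attracting fixed point, which is a repelling periodic point of $g$.
\end{proof}

\section{Perforated islands}\label{sec:islands}

We start from a rescaling lemma in the spirit of Zalcman \cite{Za}; for isolated singularities, compare \cite{OP}. In our setting the rescaled maps may still have singularities in every compact set, so convergence is asserted only outside a set of small length. The proof is postponed to Section~\ref{sec:rescaling}.

\begin{lem}[Rescaling outside small sets]\label{lem:rescaling}
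Let $E\subset\D$ be a compact set of dimension zero, and let $g$ be meromorphic outside $E$ in a neighborhood of $\cl\D$. Suppose that the cluster set of $g$ at some point of $E$ is $\Ch$.

Then there are nonconstant complex affine maps $\ell_n$, a point $b\in\Ch$, a nonconstant meromorphic function $h$ on $\C\setminus\{b\}$ and sets $Y_n$ with the following properties.
\begin{enumerate}
\item $Y_n$ is a finite union of disks, the sum of whose radii tends to zero.
\item Let $X\subset\C\setminus\{b\}$ be a compact set containing no pole of $h$. For large $n$, we have $\ell_n(X)\subset\D$ and $\ell_n(X\setminus Y_n)\cap E=\emptyset$. Moreover,
\[ \sup_{X\setminus Y_n}\bigl(|g\circ\ell_n-h|+|(g\circ\ell_n)'-h'|\bigr)\to0. \]
\end{enumerate}
\end{lem}

\begin{defn}[Perforated islands]
Let $V\subset\C$ be open, let $E\subset V$ be compact and of dimension zero, and let $g$ be meromorphic on $V\setminus E$. Let $\phi$ be univalent near $\cl{D(0,30)}$, with values in $V$, and let $t\in[2,3]$.

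We call $\Omega:=\phi(D(0,t))$ a \emph{perforated island} over the disk $D(c,\delta)$ if $\partial\Omega\cap E=\emptyset$ and the function $\Gamma:=(g\circ\phi-c)/\delta$ satisfies
\begin{equation}\label{eqn:island}
 |\Gamma(z)-z|\leq\tfrac1{10}\quad\text{and}\quad|\Gamma'(z)-1|\leq\tfrac1{10}\qquad\text{for }|z|=t.
\end{equation}
The set $\phi(\cl{D(0,30)})$ is the \emph{frame} of $\Omega$.
\end{defn}

\begin{prop}[Five perforated islands]\label{prop:islands}
Let $g$ be as in Lemma~\ref{lem:rescaling}, and suppose that the disks $D(c_j,40\delta)$, $1\leq j\leq5$, have pairwise disjoint closures. Then $g$ has a perforated island over one of the disks $D(c_j,\delta)$, with frame in $\D$.
\end{prop}

\begin{proof}
Let $\ell_n$, $b$, $h$ and $Y_n$ be as in Lemma~\ref{lem:rescaling}. By Theorem~\ref{thm:ahlfors}, there are $j$ and a holomorphic map $\phi_0:D(0,40)\to\C\setminus\{b\}$ with $h(\phi_0(z))=c_j+\delta z$. The inverse $(h-c_j)/\delta$ of $\phi_0$ is Lipschitz on $X:=\phi_0(\cl{D(0,35)})$. So, for large $n$, there is $t\in[2,3]$ such that $\phi_0(\{|z|=t\})$ misses $Y_n$. By part (b) of the lemma, $\phi:=\ell_n\circ\phi_0$ has the required properties when $n$ is large enough.
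\end{proof}

A perforated island need not cover the disk below it. The next lemma shows that many of them together nearly do, even after a set of small capacity has been deleted. Observe that the bound in the conclusion is much smaller than the bound in the hypothesis.

\begin{lem}[Contraction of capacity]\label{lem:transfer}
Let $\Delta$ and $\Delta'$ be disks. Let $\Omega_1,\dots,\Omega_{m^2}$ be perforated islands of $g$ over $\Delta$ whose frames are pairwise disjoint and contained in $\Delta'$. Then the following holds for all sufficiently large $K$.

If $B\subset\cl{\Delta'}$ is compact, contains each $E\cap\Omega_i$, and satisfies $\gamma_K(B,\Delta')\leq1/(160m)$, then the compact set
\[ A(B):=\cl\Delta\setminus\bigcup_i g(\Omega_i\setminus B) \]
satisfies $\gamma_K(A(B),\Delta)\leq1/m^2$.
\end{lem}

\begin{proof}
After separate affine changes of coordinate in domain and range, we have $\Delta=\Delta'=\D$. Let $\phi_i$, $t_i$ and $\Gamma_i=g\circ\phi_i$ belong to $\Omega_i$.

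Divide $[-1/2,1/2]^2$ into $m^2$ equal squares, with centers $b_i$, and set $\lambda:=1/(80m)$. The disks $D(b_i,40\lambda)$ are pairwise disjoint and lie in $\D$. The frames are disjoint smooth closed disks in $\D$. Hence there is a diffeomorphism $\Psi$ of $\C$, equal to the identity outside $\D$, such that
\[ \Psi(\phi_i(z))=b_i+\lambda z\qquad\text{for }|z|\leq30\text{ and all }i. \]
Let $K\geq2$ be at least the maximal dilatation of $\Psi$. Let $B$ be as in the statement, fix $\psi\in\mathcal Q_K$, and set $\tau:=\gamma(\psi(A(B)))$. We must show that $m^2\tau\leq1$, and may assume that $\tau>0$.

\smallskip
\emph{Pulling back to one island.}
We redefine $\Gamma_i$ for $|z|\geq t_i$ by
\[ \Gamma_i(z):=z+\max(0,1+t_i-|z|)\,\bigl(\Gamma_i(z^*)-z^*\bigr),\qquad z^*:=t_iz/|z|. \]
By \eqref{eqn:island}, in this region $|\Gamma_i|>1$ and the real derivative of $\Gamma_i$ is within $1/5$ of the identity. Thus $\Gamma_i$ is $2$-quasiregular there. It is the identity for $|z|\geq4$, and it is meromorphic in $D(0,t_i)\setminus\phi_i^{-1}(E)$.

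Since $\psi$ is the identity outside $\D$, the composition $\psi\circ\Gamma_i$ has dilatation at most $K$ almost everywhere. Let $\psi_i$ be the $K$-quasiconformal homeomorphism of $\C$ with the same Beltrami coefficient, normalized by $\psi_i(z)=z+O(1/z)$ at $\infty$. Set
\[ X_i:=\psi_i\bigl(\cl{D(0,t_i)}\cap\phi_i^{-1}(B)\bigr). \]
Then $\psi\circ\Gamma_i\circ\psi_i^{-1}$ is meromorphic outside $X_i$ and has the form $z+O(1/z)$ at $\infty$. By the definition of $A(B)$, it omits $\psi(A(B))$ outside $X_i$. So \eqref{eqn:subordination} gives
\begin{equation}\label{eqn:eachisland}
 \gamma(X_i)\geq\tau.
\end{equation}

\smallskip
\emph{Combining the maps $\psi_i$.}
The map $\psi_i$ is conformal for $|z|>4$. By the area theorem, $\psi_i(4z)/4=z+\sum_{j\geq1}\beta_jz^{-j}$ with $|\beta_j|\leq1$. Hence $|\psi_i(z)-z|\leq1$ and $|\psi_i'(z)-1|\leq1/16$ for $|z|\geq20$. Let $\theta(|z|)$ equal $1$ for $|z|\leq20$ and $0$ for $|z|\geq30$, with $\theta$ linear in between, and put
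\[ \tilde\psi_i(z):=z+\theta(|z|)(\psi_i(z)-z). \]
For $|z|\geq20$, the real derivative of $\tilde\psi_i$ is within $1/16+1/10<1/3$ of the identity. So $\tilde\psi_i$ is $K$-quasiregular. As it is the identity outside $D(0,30)$, it is a homeomorphism, and $X_i\subset D(0,30)$.

Define $\psi^*:=b_i+\lambda\,\tilde\psi_i\circ\phi_i^{-1}$ on the frame of $\Omega_i$, and $\psi^*:=\Psi$ outside the frames. Then $\psi^*\in\mathcal Q_K$ and
\[ \psi^*(B)\supset\bigcup_i(b_i+\lambda X_i). \]

\smallskip
\emph{Adding the extremal functions.}
By \eqref{eqn:eachisland}, a multiple $F_i$ of the extremal function for $X_i$ is admissible and has $F_i'(\infty)=\tau$. Applying \eqref{eqn:decay} to the extremal function, we see that $|F_i(z)|\leq2\tau/\dist(z,X_i)\leq\tau$ for $|z|\geq40$. Therefore $\sum_iF_i((z-b_i)/\lambda)$ is bounded by $1+m^2\tau$ outside $\psi^*(B)$. Its derivative at $\infty$ is $m^2\lambda\tau$. Thus
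\[ \frac{m^2\lambda\tau}{1+m^2\tau}\leq\gamma(\psi^*(B))\leq\frac1{160m}=\frac\lambda2, \]
which gives $m^2\tau\leq1$.
\end{proof}

\section{Density of repelling periodic points}\label{sec:density}

Let $f$ be as in Section~\ref{sec:definitions}, with $\#\PP\geq3$. We must find a repelling periodic point in a given small disk $U$ that meets $J(f)$. After a M\"obius conjugacy, $U$ is a bounded disk in $\C$. Theorem~\ref{thm:zero} is an immediate consequence of the following statement.

\begin{prop}[Small presingular points]\label{prop:small}
If all presingular points in $U$ are small, then $U$ contains a repelling periodic point of $f$.
\end{prop}

\begin{proof}
Fix an integer $m\geq480\,C_T$.

\smallskip
\emph{Choice of islands.}
By Lemma~\ref{lem:presingular}, we can pick five presingular points $c_1,\dots,c_5$ and $\delta>0$ such that the disks $D(c_j,40\delta)$ lie in $U$ and have disjoint closures. Set $\Delta_j:=D(c_j,\delta)$. Using the same lemma, pick $10m^2$ presingular points in each $\Delta_j$.

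Around each of these points choose a closed disk in $\Delta_j$, in such a way that the disks are pairwise disjoint. Let $g$ be the map that agrees near each disk with the singular iterate \eqref{eqn:singulariterate} at its center. Since the centers are small, we can choose the radii such that $g$ is meromorphic near each disk, except on a compact subset of its interior that has dimension zero. Let $E$ be the union of these compact sets.

By Proposition~\ref{prop:islands}, each of these disks contains the frame of a perforated island over one of $\Delta_1,\dots,\Delta_5$. So for each $j$ there is an index $l(j)$ such that $\Delta_j$ contains $2m^2$ perforated islands over $\Delta_{l(j)}$, with disjoint frames. Let $I\subset\{1,\dots,5\}$ be a cycle of the map $l$. For $j\in I$, divide these $2m^2$ islands into two families of size $m^2$. Denote by $A_j$ and $A_j'$ the corresponding operations $B\mapsto A(B)$ from Lemma~\ref{lem:transfer}, and choose $K$ so large that the lemma applies to all of them.

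\smallskip
\emph{Discarding points.}
Since $E$ has dimension zero, \eqref{eqn:holder} shows that $E\cap\Delta_j$ has a compact neighborhood $B^j_0\subset\cl{\Delta_j}$ with $\gamma_K(B^j_0,\Delta_j)\leq1/m^2$. As $l$ permutes $I$, we can define compact sets $B_n^j\subset\cl{\Delta_j}$, for $j\in I$, by
\[ B^{l(j)}_{n+1}:=B^{l(j)}_0\cup A_j(B^j_n)\cup A_j'(B^j_n). \]
These sets increase with $n$, because $A_j$ and $A_j'$ are monotone. By Lemma~\ref{lem:transfer}, Theorem~\ref{thm:tolsa} and induction,
\[ \gamma_K(B^j_n,\Delta_j)\leq\frac{3C_T}{m^2}\leq\frac1{160m} \]
for all $n$ and all $j\in I$. In particular $B^j_n\neq\cl{\Delta_j}$. Let $L^j$ be the intersection over $n$ of the closures of the sets $\cl{\Delta_j}\setminus B^j_n$. Then $L^j$ is compact, nonempty and disjoint from $E$.

\smallskip
\emph{The remaining points give a horseshoe.}
Let $j\in I$ and $w\in L^{l(j)}$. Choose $w_n\in\cl{\Delta_{l(j)}}\setminus B^{l(j)}_{n+1}$ with $w_n\to w$. Since $w_n\notin A_j(B^j_n)$, it has a preimage $z_n\notin B^j_n$ in an island of the first family. A limit point $z$ of $(z_n)$ belongs to $L^j$ and to the closure of such an island. As $z\notin E$, we have $g(z)=w$. The same argument applies to the second family.

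Let $L$ consist of the points of $\bigcup_{j\in I}L^j$ that lie in the closure of one of the chosen islands. These closures are pairwise disjoint, so we have shown that $L$ is a horseshoe for $g$. By Lemma~\ref{lem:horseshoe}, $g$ has a repelling periodic point in $U$. Since $g$ is locally an iterate of $f$, this is also a repelling periodic point of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
By Proposition~\ref{prop:small}, we may assume that $U$ contains a presingular point that is not small. Let $g:G\to\Ch$ be the singular iterate at this point, with $D\subset U$. Then $D\cap\partial G$ is infinite. By considering three disjoint neighborhoods, we obtain the following.
\begin{itemize}
\item[($**$)] If an open set $V\subset D$ contains three points of $\partial G$, then all but finitely many values have three distinct preimages in $V\cap G$.
\end{itemize}

Let $S_0$ be the finite set of values with fewer than three preimages in $G$. Starting with $S=S_0$, add to $S$, one at a time, any value that has fewer than two preimages in $G\setminus S$. Each added value has at least two preimages in $S$. After $t$ additions we therefore have $2t\leq\#S_0+t$. So the process stops, and yields a finite set $S$ such that every value outside $S$ has two preimages in $G\setminus S$.

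Let $N_\eps$ be the open chordal $\eps$-neighborhood of $S$. For small $\eps$, we may apply ($**$) to $D\setminus\cl{N_\eps}$. Decreasing $\eps$ to deal with the finitely many exceptions, we find that \emph{every} value outside $S$ has two preimages in $G\setminus\cl{N_\eps}$.

Thus each point of the compact set $\Ch\setminus N_\eps$ has a neighborhood that is contained in the image of each of two disjoint closed disks in $G\setminus\cl{N_\eps}$. Finitely many such neighborhoods cover $\Ch\setminus N_\eps$. The union of the corresponding closed disks is a horseshoe, and Lemma~\ref{lem:horseshoe} completes the proof.
\end{proof}

\section{Functions without periodic points}\label{sec:example}

Fix $s\in(0,1)$. We consider rational maps of the form $R(z)=2z+\sum_k\eps_k/(z-p_k)$, for which $\infty$ is an attracting fixed point. Let $\Lambda(R)\subset\C$ be the complement of its basin; this set is compact and completely invariant. For a positive function $\sigma$ and a noncritical value $w\in\C$, we write
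\[ \LL_R\sigma(w):=\sum_{R(z)=w}\sigma(z)\,|R'(z)|^{-s}. \]

\begin{defn}[Thin maps]
The map $R$ is \emph{thin} if $\Lambda(R)$ contains no critical value, and if there is a continuous function $\sigma>0$ on $\Lambda(R)$ with $\LL_R\sigma<\sigma$ on $\Lambda(R)$.
\end{defn}

For example, $z\mapsto2z$ is thin.

\begin{lem}[Adding a pole]\label{lem:thin}
Let $R$ be thin.
\begin{enumerate}
\item $\HH^s(\Lambda(R))=0$.
\item Suppose that $p\in\C\setminus\Lambda(R)$ is not a pole and does not belong to the orbit of a critical value. Then $R_\eps(z):=R(z)+\eps/(z-p)$ is thin for all small $\eps>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(R)$. All critical orbits tend to $\infty$, so they have distance at least $2r>0$ from $\Lambda$. Cover $\Lambda$ by finitely many disks $D(w_i,r)$ with $w_i\in\Lambda$. Their images under all branches of $R^{-n}$ again cover $\Lambda$. By Koebe's theorem, the sum of the $s$-th powers of the diameters of these images is $O(\sum_i\LL_R^n1(w_i))$. This tends to zero, since $\LL_R\sigma\leq\vartheta\sigma$ on $\Lambda$ for some $\vartheta<1$. This proves (a).

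For (b), set $X:=\Lambda\cup\bigcup_{k\geq0}R^{-k}(p)$. The backward orbit of $p$ accumulates only on $\Lambda$, so $X$ is compact and its points outside $\Lambda$ are isolated. We have $R^{-1}(X)\subset X$, and $X$ contains no critical value. Since $p$ is not periodic, the sets $R^{-k}(p)$ are pairwise disjoint and $R(p)\notin X$.

Extend $\sigma$ to a positive continuous function on $X$. By continuity, $\LL_R\sigma<\sigma$ on $R^{-k}(p)$ for all $k$ greater than some $k_1$. For $k=k_1,k_1-1,\dots,0$ in turn, increase $\sigma$ on $R^{-k}(p)$ until the inequality holds there too. This does not affect the points already treated. Now extend $\sigma$ to a bounded positive continuous function on $\C$. Choose a compact neighborhood $X'\subset\C$ of $X$ that contains neither $R(p)$ nor a critical value, and on which $\LL_R\sigma<\sigma$.

On the compact set $\Ch\setminus\operatorname{int}X'$, the iterates of $R$ omit $p$ and tend to $\infty$ uniformly. Hence $\Lambda(R_\eps)\subset X'$ for small $\eps$. A point $w\in X'$ has $\deg R+1$ preimages under $R_\eps$. As $\eps\to0$, all but one of them converge to the preimages under $R$, which are simple and different from $p$. Since $R_\eps(p+\eps u)\to R(p)+1/u$, the last preimage is $p+\eps u$ with $u\to1/(w-R(p))$, and there $|R_\eps'|$ is comparable to $1/\eps$. All this is uniform in $w\in X'$. So $X'$ contains no critical value of $R_\eps$ for small $\eps$, and $\LL_{R_\eps}\sigma\to\LL_R\sigma$ uniformly on $X'$. This proves (b).
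\end{proof}

A \emph{trap} for $R$ is an open set $H\subset\Ch$ that meets every forward orbit of $R$. In particular $\infty\in H$. We record two consequences of compactness.
\begin{itemize}
\item[(T1)] There is $N$ such that every orbit segment $z,R(z),\dots,R^N(z)$ meets $H$. The same then holds for every map that is uniformly close enough to $R$ on $\Ch\setminus H$.
\item[(T2)] There is a compact set $T\subset H\cap(\Lambda(R)\cup\{\infty\})$ such that every open neighborhood of $T$ is a trap.
\end{itemize}
For (T2), note that $\Ch$ is covered by finitely many sets $R^{-k}(H')$ with $H'$ open and $\cl{H'}\subset H$. So some compact set $H^*\subset H$ meets every orbit, and we can take $T:=(H^*\cap\Lambda(R))\cup\{\infty\}$.

The singular set of our function will be the intersection of a decreasing sequence of traps. In the next lemma, disks and diameters are chordal.

\begin{lem}[Inductive step]\label{lem:step}
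Let $H$ be a trap for a thin map $R$, let $Q\subset H$ be finite, let $U\subset\Ch$ be open and nonempty, and let $\delta>0$. Then there are a thin map $R'$ and a trap $H'$ for $R'$, with $Q\subset H'$ and $\cl{H'}\subset H$, such that the following hold.
\begin{enumerate}
\item $\chi(R',R)<\delta$ on $\Ch\setminus H$.
\item $H'$ is a finite union of disks whose diameters $d_i$ satisfy $\sum d_i^s<\delta$.
\item If $U$ meets $H$, then $R'(U\setminus\cl{H'})\supset\Ch\setminus Z$, where $Z$ is a finite union of open disks whose diameters $d_i<1$ satisfy $\sum1/\log(1/d_i)<\delta$.
\item There are $z\in U$ and $k\geq0$ such that $q:=(R')^k(z)\in H'$, while $(R')^j(z)\notin\cl{H'}$ for $0\leq j<k$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a thin map $R'$ satisfying (a), and a trap $H_1$ for $R'$ with $Q\subset H_1\subset H$, such that (c) holds with $H_1$ in place of $\cl{H'}$. If $U\cap H=\emptyset$, we take $R':=R$ and $H_1:=H$.

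Otherwise choose $p\in(U\cap H)\setminus Q$ as in Lemma~\ref{lem:thin}(b); this is possible by part (a) of that lemma. By (T2), there is a trap $H_0$ for $R$ with $Q\subset H_0\subset H$ and $p\notin\cl{H_0}$. Let $N$ be as in (T1) for $H_0$. Let $Z$ be a union of open disks, as small as (c) requires, around the points of the finite set
\[ \{R(p)\}\cup\bigcup_{k=0}^NR^{-k}(p). \]
We take the disk $Z_0$ around $R(p)$ to be bounded. Choose an open disk $D$ around $p$ with $\cl D\subset(U\cap H)\setminus\cl{H_0}$, so small that $R(\cl D)\subset Z_0$ and $R^{-k}(\cl D)\subset Z$ for $0\leq k\leq N$.

Outside $D$, we have $R_\eps\to R$ uniformly. Hence, for small $\eps$, the map $R':=R_\eps$ is thin, satisfies (a), and has the following properties.
\begin{itemize}
\item[(i)] Every orbit segment of $N+1$ points meets $H_0\cup D$.
\item[(ii)] If the orbit of $w$ first enters $D$ at a time $k\leq N$, then $w\in Z$.
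\item[(iii)] $R'(D)\supset\Ch\setminus Z_0$.
\end{itemize}
Indeed, a limit of counterexamples to (i) or (ii), as $\eps\to0$, would contradict the choice of $N$ or of $D$. Property (iii) follows from the argument principle, since $R'(\partial D)\subset Z_0$ and $R'$ has a pole in $D$.

Now set
\[ H_1:=H_0\cup\{z\in D:R'(z)\in Z\}. \]
By (i), an orbit that avoids $H_0$ contains a point $z\in D$, and the orbit of $R'(z)$ enters $D$ within $N$ steps. By (ii), $R'(z)\in Z$, so $z\in H_1$. Thus $H_1$ is a trap for $R'$. By (iii), every value outside $Z$ is taken in $D\setminus H_1$, as required.

Finally, pick any $z\in U$, and let $q$ be the first point of its $R'$-orbit that lies in $H_1$. Let $T$ be as in (T2) for $R'$ and $H_1$. The compact set $T\cup Q\cup\{q\}\subset H_1$ has zero $\HH^s$-measure by Lemma~\ref{lem:thin}(a). Cover it by finitely many open disks as in (b), with closures in $H_1$, and let $H'$ be their union.
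\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $(U_n)_{n\geq1}$ list a countable base of nonempty open subsets of $\Ch$, each member occurring infinitely often. Start with $R_0(z):=2z$ and $H_0:=\Ch$. At stage $n\geq1$, apply Lemma~\ref{lem:step} to $R_{n-1}$, $H_{n-1}$, $Q=\{q_1,\dots,q_{n-1}\}$, $U_n$ and
\[ \delta_n:=2^{-n}\min(1,\eta_1,\dots,\eta_{n-1}). \]
This yields $R_n$, $H_n$, $q_n$ and, if $U_n$ meets $H_{n-1}$, a set $Z_n$. Then choose $\eta_n>0$ so small that every function $F$ that is meromorphic near $\Ch\setminus H_n$, and satisfies $\chi(F,R_n)\leq\eta_n$ on this set, has the following properties.
\begin{itemize}
\item[(1)] $F$ has no periodic orbit in $\Ch\setminus H_n$.
\item[(2)] If $U_n$ meets $H_{n-1}$, then $F(U_n\setminus\cl{H_n})\supset\Ch\setminus Z_n$.
\item[(3)] $F^k(z)=q_n$ for some $z\in U_n$ and $k\geq0$.
\end{itemize}
This is possible by (T1), Hurwitz's theorem and the compactness of $\Ch\setminus Z_n$.

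The set $E:=\bigcap H_n=\bigcap\cl{H_n}$ is compact and contains all the points $q_n$. It satisfies $\HH^s(E)=0$, and so is totally disconnected. The maps $R_n$ converge locally uniformly on $\Ch\setminus E$ to a meromorphic function $f$ with $\chi(f,R_n)\leq\eta_n$ outside $H_n$. Hence $f$ satisfies (1), (2) and (3) for every $n$.

Let $U$ be an open set meeting $E$. By (2), the compact set $\Ch\setminus f(U\setminus E)$ lies in $Z_n$ for infinitely many $n$. So it has zero Hausdorff measure for the gauge $1/\log(1/d)$, and therefore logarithmic capacity zero \cite[Chapter~III]{Ts}. In particular $f(U\setminus E)$ is dense, so $f\in\M$ with $E(f)=E$.

By (3), presingular points are dense in $\Ch$, so $J(f)=\Ch$. A periodic orbit of $f$ would be a finite subset of $\Ch\setminus E$, and hence disjoint from some $H_n$. This is excluded by (1).
\end{proof}

\section{Proof of Lemma \ref{lem:rescaling}}\label{sec:rescaling}

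We shall use the estimate
\begin{equation}\label{eqn:integral}
 \int_\C\frac{dA(\zeta)}{|\zeta-a|^{1/4}\,|\zeta-a'|^{5/4}\,|\zeta|}\leq\frac{C_0}{|a|^{1/4}\,|a'|^{1/4}}\qquad(a,a'\neq0),
\end{equation}
where $dA$ is area measure and $C_0$ is an absolute constant. To check it, we may assume by scaling that $a'=1$. The function $|\zeta-1|^{-5/4}|\zeta|^{-1}$ is integrable and locally in $L^{3/2}$. So the integral is bounded for $|a|\leq4$, by H\"older's inequality. For $|a|>4$, the region $|\zeta-a|\geq|a|/2$ contributes $O(|a|^{-1/4})$, and its complement contributes $O(|a|^{-1/2})$.

\begin{proof}[Proof of Lemma~\ref{lem:rescaling}]
We cover $E$ economically by disks, and rescale at the smallest scale at which $g$ oscillates away from these disks.

\smallskip
\emph{Choice of a covering.}
Let $n\geq2$. By the assumption on the cluster set, there are $x,y\in\D\setminus E$ with $|x-y|<1/n$ and $\chi(g(x),g(y))\geq1$. Choose $s\in(0,1/16)$ so small that
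\begin{equation}\label{eqn:choiceofs}
 (3n)^s\leq\tfrac32\qquad\text{and}\qquad\tfrac32\bigl(\tfrac34\bigr)^{1/(16s)-1}\leq n^{-2}.
\end{equation}
Cover $E$ by finitely many disks $D_k=D(a_k,r_k)$, each meeting $E$, with $\sum r_k^s$ as small as we like. We may assume the nonconcentration condition of Katz and Tao \cite{KT}:
\begin{equation}\label{eqn:KT}
 \sum_{D_k\subset D(z,r)}r_k^s\leq r^s\qquad\text{for every disk }D(z,r).
\end{equation}
Indeed, if this fails for some disk, we replace all $D_k$ inside it by that disk. This decreases both $\sum r_k^s$ and the number of disks, so the procedure ends. Define
\[ P(z):=n\sum_k\frac{r_k^{1/8}}{\dist(z,D_k)^{1/4}}\in(0,\infty]. \]
We take $\sum r_k^s$ so small that $P(x)\leq1$ and $P(y)\leq1$.

\smallskip
\emph{Choice of $\ell_n$.}
Consider all pairs $z,z'\in\cl\D\setminus\bigcup\cl{D_k}$ with
\[ \chi(g(z),g(z'))\geq1\qquad\text{and}\qquad|z-z'|^{1/8}\max(P(z),P(z'))\leq1. \]
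The pair $x,y$ is one of them. Since $g$ is uniformly continuous on $\cl\D\setminus\bigcup D_k$, the distance $|z-z'|$ is bounded away from zero. So these pairs form a compact set, and some pair $z_n,z_n'$ minimizes the distance. Set
\[ \ell_n(\zeta):=z_n+(z_n'-z_n)\zeta,\qquad g_n:=g\circ\ell_n,\qquad P_n:=|z_n'-z_n|^{1/8}\,P\circ\ell_n. \]
We have $|z_n-z_n'|<1/n$, and $g$ is uniformly continuous near $\partial\D$. Hence the $z_n$ stay away from $\partial\D$ for large $n$, and $\ell_n$ maps any given compact set into $\D$ when $n$ is large.

From now on, $D_k=D(a_k,r_k)$ denotes the preimage of the original disk under $\ell_n$; we suppress its dependence on $n$. Condition \eqref{eqn:KT} still holds, and $P_n$ is given by the same formula as $P$. By construction,
\begin{equation}\label{eqn:basepoints}
 P_n(0)\leq1,\qquad P_n(1)\leq1,\qquad\chi(g_n(0),g_n(1))\geq1.
\end{equation}
By minimality, for $M\geq1$ and $\zeta,\zeta'\in\ell_n^{-1}(\cl\D)$,
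\begin{equation}\label{eqn:minimal}
 P_n(\zeta),P_n(\zeta')\leq M\ \text{ and }\ |\zeta-\zeta'|<M^{-8}\quad\Longrightarrow\quad\chi(g_n(\zeta),g_n(\zeta'))<1.
\end{equation}

\smallskip
\emph{The rescaled covering.}
Call $D_k$ \emph{far} if $\dist(0,D_k)>n$, and \emph{near} otherwise. Since $P_n(0)\leq1$, the far disks contribute at most $2$ to $P_n(\zeta)$ for $|\zeta|\leq n/2$. For the same reason, near disks have radius at most $n^{-6}$. They lie in $D(0,3n)$, so their radii satisfy $\sum r_k^s\leq3/2$ by \eqref{eqn:KT} and \eqref{eqn:choiceofs}.

Let $D_*=D(a_*,r_*)$ be a largest near disk, and call the other near disks \emph{tiny}. Each tiny disk has $r_k^s\leq3/4$. Hence, by \eqref{eqn:choiceofs},
\begin{equation}\label{eqn:tiny}
 \sum_{\text{tiny}}r_k^{1/16}\leq n^{-2}.
\end{equation}
Passing to a subsequence, we may assume that $a_*\to b\in\Ch$. (If there are no near disks, take $b=\infty$ and ignore $D_*$.) Set
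\[ X_n:=\bigcup_{\text{tiny}}D(a_k,r_k^{1/4}),\qquad Y_n:=\bigcup_{\text{tiny}}D(a_k,r_k^{1/16}). \]
Then (a) holds by \eqref{eqn:tiny}.

Outside $X_n$, the tiny disks contribute at most $2n\sum r_k^{1/16}\leq2/n$ to $P_n$. The contribution of $D_*$ at $\zeta$ is at most $(\dist(0,D_*)/\dist(\zeta,D_*))^{1/4}$. So for each compact set $X\subset\C\setminus\{b\}$, the function $P_n$ is bounded on $X\setminus X_n$, uniformly for large $n$. In particular $\ell_n(X\setminus X_n)$ misses $E$.

\smallskip
\emph{Existence of the limit.}
By this bound and \eqref{eqn:minimal}, each point of $\C\setminus\{b\}$ is the center of a closed disk $\Delta$ with the following property. For large $n$, there is a rotation $\Theta_n$ of the sphere such that $|\Theta_n\circ g_n|\leq1$ on $\Delta\setminus X_n$. The functions
\[ h_n(\zeta):=\frac1{2\pi i}\int_{\partial\Delta\setminus X_n}\frac{\Theta_n(g_n(w))}{w-\zeta}\,dw \]
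are holomorphic and locally uniformly bounded in the interior of $\Delta$. By Cauchy's formula, $\Theta_n\circ g_n-h_n$ is the corresponding integral over $\Delta\cap\partial X_n$. On $\operatorname{int}\Delta\setminus Y_n$, it is therefore bounded by $2\sum r_k^{3/16}$, and its derivative by $4\sum r_k^{1/8}$, where we sum over the tiny disks. Both bounds tend to zero.

Along a subsequence, both $h_n$ and $\Theta_n$ converge. We do this for a countable family of disks $\Delta$ whose interiors cover $\C\setminus\{b\}$, and pass to a diagonal subsequence. The local limits of $\Theta_n^{-1}\circ h_n$ agree on overlaps, because the area of $Y_n$ tends to zero. They define a holomorphic map $h:\C\setminus\{b\}\to\Ch$ such that $\chi(g_n,h)\to0$ uniformly on $X\setminus Y_n$, for each compact $X\subset\C\setminus\{b\}$. The estimates above also give (b). It remains to show that $h$ is not constant.

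\smallskip
\emph{The limit is nonconstant.}
Let $\zeta_0\in\{0,1\}$. We shall prove that, along a subsequence, $g_n(\zeta_0)\to h(\zeta_0)$; if $\zeta_0=b$, this includes the claim that the singularity is removable. By \eqref{eqn:basepoints}, this will finish the proof. An argument is needed because $\zeta_0$ may lie in $Y_n$.

Let $\Theta_n$ now be a rotation with $\Theta_n(g_n(\zeta_0))=0$. We may assume that $\Theta_n\to\Theta$. Put
\[ p_n(\zeta):=n\sum_{\text{near}}r_k^{1/8}|\zeta-a_k|^{-1/4}. \]
Then $p_n(\zeta_0)\leq P_n(\zeta_0)\leq1$. Fix $M\geq2$, and define the Lipschitz cutoff function
\[ \theta_n:=\max\bigl(0,\min(1,2-p_n/M)\bigr). \]
We have $|\nabla\theta_n|\leq p_n|\nabla p_n|/M^2$ almost everywhere. Expanding this product and applying \eqref{eqn:integral} to each term, with $\zeta_0$ as the origin, we obtain
\begin{equation}\label{eqn:cutoff}
 \int_\C\frac{|\nabla\theta_n(\zeta)|}{|\zeta-\zeta_0|}\,dA(\zeta)\leq\frac{C_0\,p_n(\zeta_0)^2}{M^2}\leq\frac{C_0}{M^2}.
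\end{equation}

Suppose that $n\geq4M$, $|\zeta|\leq2$ and $p_n(\zeta)\leq2M$. For each near disk, we then have $|\zeta-a_k|\geq(n/(2M))^4r_k^{1/2}\geq2r_k$, and so $\dist(\zeta,D_k)\geq|\zeta-a_k|/2$. Hence $P_n(\zeta)\leq4M+2\leq5M$.

Let $0<t<(5M)^{-8}$. By \eqref{eqn:minimal}, for large $n$ we have $|\Theta_n\circ g_n|\leq1$ at all points of $\cl{D(\zeta_0,t)}$ where $p_n\leq2M$. So the function $u_n:=\theta_n\cdot(\Theta_n\circ g_n)$, extended by zero, is Lipschitz on this disk. It satisfies $|u_n|\leq1$, $u_n(\zeta_0)=0$ and $|\bar\partial u_n|\leq|\nabla\theta_n|$. The Cauchy--Pompeiu formula and \eqref{eqn:cutoff} give
\begin{equation}\label{eqn:mean}
 \left|\frac1{2\pi}\int_0^{2\pi}u_n(\zeta_0+te^{i\vartheta})\,d\vartheta\right|\leq\frac{C_0}{M^2}.
\end{equation}

If $b\neq\zeta_0$, assume also that $t<|b-\zeta_0|/2$. On the circle $|\zeta-\zeta_0|=t$, the contribution of $D_*$ to $p_n$ is at most $(|\zeta_0-a_*|/|\zeta-a_*|)^{1/4}$, whose upper limit is at most $2^{1/4}$. So, for large $n$, we have $p_n\leq2\leq M$, and thus $\theta_n=1$, on the part of the circle outside $Y_n$. The remaining part has length tending to zero.

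Letting $n\to\infty$, we conclude that $|\Theta\circ h|\leq1$ on the circle, and that the mean of $\Theta\circ h$ over it obeys the bound in \eqref{eqn:mean}. This holds for all small $t$. Therefore $\Theta\circ h$ is holomorphic at $\zeta_0$, with $|\Theta(h(\zeta_0))|\leq C_0/M^2$. Since $M$ was arbitrary,
\[ h(\zeta_0)=\Theta^{-1}(0)=\lim_{n\to\infty}g_n(\zeta_0), \]
as required.
\end{proof}

\end{document}
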